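# How Many Voters Do Two Comparisons Need? Tight Bounds for Linear Social Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** In linear social choice, two pairwise comparisons per voter identify the whole electorate (Ge, Halpern, Kehne and Vorobeychik, 2026). The known route from this fact to an ε-optimal committee uses $d^{\Theta(d/\varepsilon)}$ voters in dimension $d$. We show that a number of voters *linear* in $d$ suffices, and we determine the dependence on the other parameters.

With two random comparisons each, $d\cdot\ell^{O(1/\varepsilon^2)}$ voters suffice to evaluate all committees of size $\ell\ge2$ simultaneously. The exponent is optimal. It remains optimal for adaptive mechanisms that ask up to $c\varepsilon^{-2}\log\ell$ comparisons per voter. With a constant factor more comparisons, $O(d\ell^2/\varepsilon^2)$ voters suffice.

For single winners, we find the exchange rate between voters and comparisons. We also reduce the cost of the $k$th moment from about $d^{3k+2}$ to $\tilde O(dk^{3/2})$, and show that Nash welfare can be learned from one comparison per voter.

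## 1. Introduction

### 1.1 Model

We use the model of [GHKV]. An *electorate* is an unknown distribution $\Theta$ on the unit sphere of $\mathbb R^d$. The candidates form a known set $\Phi$ in the unit ball, possibly infinite. A voter of type $\theta$ has utility $\theta\cdot\phi$ for candidate $\phi$. A *comparison* is a vector $q$, and its answer is $\operatorname{sgn}(\theta\cdot q)$. We draw $n$ independent voters and ask each at most $t$ comparisons.

Fix a function $\Psi:\mathbb R^\ell\to\mathbb R$ that is 1-Lipschitz in the sup norm, with $\Psi(0)=0$. For a committee $W=(\phi_1,\dots,\phi_\ell)\in\Phi^\ell$, put

$$f_W(x)=\Psi(x\cdot\phi_1,\dots,x\cdot\phi_\ell),\qquad U(W)=\mathbb E_\Theta f_W(\theta).$$

The choice $\Psi=\max$ gives the *top-choice welfare* of [GHKV]. Ordered weighted averages, and their 1-Lipschitz concave transforms, are also covered.

Our **upper bounds** use *random comparisons*: independent standard Gaussian vectors $g$. For noiseless answers these are equivalent to the uniformly random directions of [GHKV], since the analyst can attach a random length.

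The upper bounds also allow noisy answers $y=\operatorname{sgn}(\theta\cdot g+S\zeta)$. Here $\zeta$ is standard normal, $S\ge0$ has a known law, and both are drawn independently for each comparison. This includes probit noise and Bradley–Terry noise, because the logistic law is a normal scale mixture [St]. Put $\eta=\mathbb E(1+S^2)^{-1/2}$, so that $\eta=1$ without noise.

Our **lower bounds** hold for every *mechanism*. A mechanism receives noiseless answers, may choose arbitrary comparisons adaptively and at random, and may return to earlier voters. It must succeed with probability at least $2/3$ on every electorate.

Throughout, $0<\varepsilon\le1/2$. The letters $c,C$ denote positive constants. In the upper bounds they may depend on $\eta$.

### 1.2 Previous results

The best previous results in this model are those of [GHKV]:

- One comparison per voter identifies the mean of $\Theta$, but not its second moment. Two comparisons identify $\Theta$.
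- With two comparisons, $O(k(d+1)^{3k+2}\varepsilon^{-2}\log d)$ voters estimate $M_k=\mathbb E\,\theta^{\otimes k}$ to error $\varepsilon$ in spectral norm. With $k$ comparisons the bound is $O((2\pi)^kk\,d^{\lceil k/2\rceil}\varepsilon^{-2}\log d)$.
- The first $O(d/\varepsilon)$ moments, if known exactly, determine an ε-optimal committee.

Estimating that many moments by these bounds takes $d^{\Theta(d/\varepsilon)}$ voters. The authors name the need for high moments, and the resulting sample sizes, as a key open problem. I know of no earlier lower bound on the number of voters in this model with $t\ge2$.

### 1.3 New results

Let

$$D=1+\Big(\mathbb E\sup_{\phi\in\Phi}|g\cdot\phi|\Big)^2\ \le\ 1+\min\{d,\ 2\ln(2|\Phi|)\}.$$

**Theorem 1 (all committees at once).** There is an explicit estimator $\hat U$ with $\mathbb E\sup_{W\in\Phi^\ell}|\hat U(W)-U(W)|\le\varepsilon$ in each of the following cases:

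(a) $t=2$ and $n\ge D\,(2\ell)^{C/\varepsilon^2}$;

(b) $t\ge C\varepsilon^{-2}\ln(2\ell)$ and $n\ge CD\ell^2/\varepsilon^2$.

Maximizing $\hat U$ over any family of committees therefore loses at most $2\varepsilon$ in expectation. The estimator is the welfare of $n$ synthetic voters with signed weights, so it is as cheap to evaluate as ordinary welfare.

**Theorem 2 (lower bounds).** Consider top-choice welfare, and let $\varepsilon$ be sufficiently small. The following hold in dimension $d=O(\varepsilon^{-2}\ln\ell)$.

(a) Let $\ln\ell\ge\varepsilon^{-5}$. There are two committees of size at most $\ell$ such that choosing an ε-optimal one of the two, with $t\le c\varepsilon^{-2}\ln\ell$, requires
$$n\ge \ell^{\,c/\varepsilon^2}.$$

(b) Let $\ln\ell\ge\varepsilon^{-5}$ and $L=\ln(1/\varepsilon)$. There are a finite $\Phi$ and a size $\ell'\le\ell$ such that choosing an ε-optimal committee among all those of size $\ell'$, with $t\le c\varepsilon^{-2}L^{-5}\ln\ell$, requires $n\ge\ell^{\,c/(\varepsilon^2L^4)}$.

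(c) Fix $\delta\in(0,1)$, and let $\varepsilon\le\varepsilon_\delta$ and $\ell\ge\varepsilon^{-C_\delta}$. There are instances of both tasks that, with $t\le\varepsilon^{-2+\delta}\ln\ell$, require $n\ge\ell^{\,\varepsilon^{-2+\delta}}$.

Thus there is a threshold at $t\asymp\varepsilon^{-2}\ln\ell$. For large committees, every mechanism below the threshold pays the same exponent $\Theta(1/\varepsilon^2)$ as two random comparisons. Above the threshold, the exponent is at most 2. The proofs also show that the number of moments needed is $\Theta(\varepsilon^{-2}\ln\ell)$ in this range, in place of $O(d/\varepsilon)$ (Corollary 10).

Linear dependence on $d$ is necessary for bounded $t$. Take $\Phi$ to be the sphere, $\ell=1$, and all voters of one uniformly random type. A fixed candidate is $\frac12$-optimal with probability at most $e^{-d/8}$. With its coins fixed, a mechanism has at most $2^{nt}$ outputs, so $nt=\Omega(d)$.

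For single winners we obtain finer bounds.

**Theorem 3 (moments and Nash welfare).**

(a) With $t=2$, the tensor $M_k$ can be estimated to spectral error $\varepsilon$, with probability $1-\delta$, from
$$n=O\big(\eta^{-2k}k^{3/2}\varepsilon^{-2}(d\ln(2k)+\ln(1/\delta))\big)$$
voters. For odd $k$, $t=1$ suffices.

(b) Let $f$ be real-analytic near a nondegenerate compact interval $I\subseteq[-1,1]$. With $t=2$ and $n=d\,\varepsilon^{-C(f,I,\eta)}$, one can estimate $\mathbb Ef(\theta\cdot\phi)$ within $\varepsilon$, with probability $2/3$, simultaneously for all $\phi$ whose utilities lie in $I$. If $0\notin I$, then $t=1$ suffices.

Nash welfare is the case $f=\ln$, $I=[u_0,1]$ with $u_0>0$. The discussion in [GHKV] lists it among the objectives that one comparison cannot support. Under the positivity assumption of their own Nash theorem, one comparison does support it.

**Theorem 4 (the exchange rate).** Let $t\ge2$ and $\Gamma=\min\{1/\varepsilon,\ 1/(t\varepsilon^2)\}$.

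(a) From $n=Cd\varepsilon^{-2}\ln(1/\varepsilon)\,e^{C\Gamma}$ voters one can construct an electorate $\hat\Theta$ with the following property, with probability $2/3$. For every $\phi$ in the unit ball, the laws of $\theta\cdot\phi$ under $\Theta$ and $\hat\Theta$ are within 1-Wasserstein distance $\varepsilon$.

(b) Let $\varepsilon$ be sufficiently small and $d\ge C/\varepsilon^2$. Choosing an ε-optimal one of two fixed candidates for the concave welfare $\mathbb E\min\{\theta\cdot\phi,\,1/\sqrt2\}$ requires $n\ge ce^{c\Gamma}$.

So, in high dimension, the number of comparisons per voter needed to handle all Lipschitz single-winner objectives with $\operatorname{poly}(d,1/\varepsilon)$ voters is $\Theta(\varepsilon^{-2}/\ln(1/\varepsilon))$.

### 1.4 Methods and credit

The upper bound rests on Lemma 5: two comparisons can simulate, with signed weights, a Gaussian observation of the voter's entire type, at a cost independent of $d$. The lower bound hides a voter's favourite committee member by secret sharing. It then shows that matching moments defeats all adaptive comparisons.

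Several ingredients come from earlier work.

- Hermite moment estimators are standard for Gaussian mixtures [WY].
- The averaging estimator in Theorem 1(b) is that of one-bit compressed sensing [PV].
- Gaussian smoothing has been used to approximate intersections of halfspaces with a margin [CKKMS].
- Identification from one binary choice, for types in a hemisphere, is known in econometrics [GK].
- Tradeoffs resembling Theorem 4 are known for populations of coins [VKVK]. Moment matching is applied to repeated Bradley–Terry comparisons in [R].
- The construction for Theorem 2 uses Shamir's secret sharing [Sha], a dual polynomial for OR in the style of [Šp], and the bounded-indistinguishability viewpoint of [BIVW].
- Theorem 2(c) uses a theorem of Sherstov [She], which [E] applies to embeddings of maximum inner product similarity. Parts (a) and (b) do not use it.

## 2. One comparison in the Hermite basis

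In Sections 2 and 3, densities are taken with respect to the standard Gaussian measure, and $\|F\|_2^2=\mathbb EF(g)^2$. Let $h_k$ be the orthonormal Hermite polynomials. We use three standard identities.

- **(H1)** If $G,G'$ are jointly Gaussian standard normals with correlation $s$, then $\mathbb E[h_k(G')\mid G]=s^kh_k(G)$.
- **(H2)** $h_k\big((x+x')/\sqrt2\big)=2^{-k/2}\sum_j\binom kj^{1/2}h_j(x)h_{k-j}(x')$.
- **(H3)** $e^{ax-a^2/2}=\sum_k a^kh_k(x)/\sqrt{k!}$.

The *record* of a comparison $g$ with answer $y$ is $z=yg$. Given $\theta$, it has density $R(\theta\cdot z)$, where $R(x)=2\Pr(x+S\zeta>0)\in[0,2]$.

Write $R=\sum_k c_kh_k$. Since $R-1$ is odd almost everywhere, $c_0=1$ and $c_k=0$ for even $k>0$. The Hermite expansion of the sign function and (H1) give, for $k=2j+1$,

$$c_k=(-1)^j\left(\frac{2}{\pi k}\binom{2j}{j}4^{-j}\right)^{1/2}\mathbb E(1+S^2)^{-k/2}.\tag{1}$$

By Jensen's inequality and $\binom{2j}j4^{-j}\ge(2k)^{-1/2}$,

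$$c_k^2\ge0.45\,\eta^{2k}k^{-3/2}\ge(\eta/2)^{2k}\qquad(k\text{ odd}).\tag{2}$$

For a unit vector $\phi$, (H1) and the evenness of $h_k^2$ give

$$\mathbb E[h_k(z\cdot\phi)\mid\theta]=c_k(\theta\cdot\phi)^k,\qquad \mathbb E[h_k(z\cdot\phi)^2\mid\theta]=1.\tag{3}$$

## 3. Proof of Theorem 1

**Lemma 5 (simulation).** Let $a\ge1$, and let $K\ge6^5a^2/\eta^2$ be an integer. There is a randomized procedure that turns two records of a voter into a pair $(\rho,X)\in\mathbb R\times\mathbb R^d$ with these properties. The weight satisfies $|\rho|\le e^{K/2}$, the density of $X$ is at most 4, and for every $\theta$ and every square-integrable $F$,

$$\big|\mathbb E[\rho F(X)\mid\theta]-\mathbb E_gF(a\theta+g)\big|\le e^{-K/4}\|F\|_2 .$$

*Proof.* **Step 1: two records carry every Hermite degree.** Fix $\theta$ and let $Z=(z_1+z_2)/\sqrt2$. Its component orthogonal to $\theta$ is standard Gaussian and independent of $\theta\cdot Z$. So its density has the form $\sum_kb_kh_k(\theta\cdot z)$. This density is at most 4, because that of $(z_1,z_2)$ is. Hence $\sum_k b_k^2\le4$.

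By (H2),
$$b_k=2^{-k/2}\sum_j\binom kj^{1/2}c_jc_{k-j}.$$
For odd $k$, only $j=0$ and $j=k$ contribute. For even $k>0$, only odd $j$ contribute, and by (1) all these terms have sign $(-1)^{k/2-1}$. There is no cancellation in either case, so (2) gives

$$|b_k|\ge(\eta/3)^k\qquad\text{for all }k\ge0.\tag{4}$$

For $|s|\le1$ and a fresh Gaussian $g$, let $X_s=sZ+\sqrt{1-s^2}\,g$. Its density is at most 4. By (H1), it equals $\sum_ks^kb_kh_k(\theta\cdot x)$.

**Step 2: a signed mixture over $s$.** Define a linear functional on polynomials of degree at most $K$ by $\Lambda(s^k)=a^k/(b_k\sqrt{k!})$. Let $P_i(s)=T_i(2s)$, where $T_i$ is the Chebyshev polynomial. For $0\le j\le K$, put

$$s_j=\frac12\cos\frac{(2j+1)\pi}{2K+2},\qquad \alpha_j=\frac{\Lambda(P_0)+2\sum_{i=1}^KP_i(s_j)\Lambda(P_i)}{K+1}.$$

Discrete orthogonality of the Chebyshev polynomials gives $\sum_j\alpha_jP_i(s_j)=\Lambda(P_i)$ for $i\le K$. By linearity,

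$$b_k\sum_j\alpha_js_j^k=a^k/\sqrt{k!}\qquad(0\le k\le K).\tag{5}$$

The Chebyshev differential equation gives $T_i^{(k+2)}(0)=-(i^2-k^2)T_i^{(k)}(0)$. So the coefficient of $x^k$ in $T_i$ is at most $i^k/k!$ in absolute value. Using (4) and $6Ka/\eta\le(K/6)^{3/2}$,

$$|\Lambda(P_i)|\le\sum_k\frac{(6Ka/\eta)^k}{(k!)^{3/2}}\le\sum_k\left(\frac{(K/6)^k}{k!}\right)^{3/2}\le e^{K/4}.$$

Thus $A:=\sum_j|\alpha_j|\le(2K+1)e^{K/4}\le e^{K/2}$.

The procedure picks $j$ with probability $|\alpha_j|/A$ and outputs $\rho=A\operatorname{sgn}\alpha_j$ and $X=X_{s_j}$. It does not use $\theta$.

**Step 3: the error.** By (H3) and (5), the density of the signed mixture differs from that of $a\theta+g$ by

$$\sum_{k>K}\Big(b_k\sum_j\alpha_js_j^k-\frac{a^k}{\sqrt{k!}}\Big)h_k(\theta\cdot x).$$

We have $|s_j|\le\frac12$ and $\sum b_k^2\le4$. Also $a^{2k}/k!\le(ea^2/k)^k\le4^{-k}$ for $k>K$. So this function has norm at most $(A+1)2^{-K}\le e^{-K/4}$. Cauchy–Schwarz finishes the proof. ∎

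*Proof of Theorem 1.* In both parts, voter $i$ is converted into a pair $(\rho_i,V_i)$ with $|\rho_i|\le A$ for some $A$, and
$$\hat U(W)=\frac1n\sum_i\rho_if_W(V_i).$$

We first bound the fluctuations. Let $\xi_i,\xi_{ij}$ be independent random signs. Maurer's contraction inequality [M] states that, for functions $\psi_i:\mathbb R^\ell\to\mathbb R$ that are $A$-Lipschitz in the Euclidean norm and any set of arrays $u=(u_{ij})$,
$$\mathbb E\sup_u\sum_i\xi_i\psi_i(u_i)\le\sqrt2A\;\mathbb E\sup_u\sum_{i,j}\xi_{ij}u_{ij}.$$
Symmetrize, add $0$ to $\Phi$, and apply this with $\psi_i=\pm\rho_i\Psi$. We get

$$\mathbb E\sup_W|\hat U(W)-\mathbb E\hat U(W)|\le\frac{CA\ell}n\,\mathbb E\sup_{\phi\in\Phi}\Big|\sum_i\xi_iV_i\cdot\phi\Big|.\tag{6}$$

If $X_1,\dots,X_n$ are independent with densities at most 4, then

$$\mathbb E\sup_{\phi\in\Phi}\Big|\sum_i\xi_iX_i\cdot\phi\Big|\le4\sqrt{nD}.\tag{7}$$

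Indeed, a standard Gaussian $g_i$ can be generated by taking $\xi_iX_i$ with probability $1/4$, and otherwise an independent draw from a symmetric residual law. Then $\mathbb E[g_i\mid\xi_iX_i]=\xi_iX_i/4$, and Jensen's inequality gives (7).

*(a)* Apply Lemma 5 with $a=4\sqrt{2\ln(2\ell)}/\varepsilon$ and $K=\lceil6^5a^2/\eta^2\rceil$. Set $V=X/a$. We have

$$|\mathbb E_gf_W(\theta+g/a)-f_W(\theta)|\le a^{-1}\,\mathbb E\max_j|g\cdot\phi_j|\le\varepsilon/4.\tag{8}$$

The function $F=f_W(\cdot/a)$ satisfies $\|F\|_2\le\sqrt\ell$. So the bias of $\hat U(W)$ is at most $\varepsilon/4+e^{-K/4}\sqrt\ell\le\varepsilon/2$. By (6) and (7), the fluctuation is at most $Ce^{K/2}\ell\sqrt{D/n}$. This is at most $\varepsilon/2$ for the stated $n$.

*(b)* Set $\rho=1$ and $V=(c_1t)^{-1}\sum_{r=1}^tz_r$. By (3), $\mathbb E[V\mid\theta]=\theta$. Given $\theta$, the variables $z_r\cdot\phi$ are independent, and they are subgaussian because $|z_r\cdot\phi|$ is distributed as $|g\cdot\phi|$. Hence the bias is at most
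$$\mathbb E\max_j|(V-\theta)\cdot\phi_j|\le C\sqrt{\ln(2\ell)/t}.$$
By (6), the triangle inequality over $r$, and (7), the fluctuation is at most $C\ell\sqrt{D/n}$. Both terms are at most $\varepsilon/2$ for the stated $t$ and $n$. ∎

## 4. Proof of Theorem 2

From here on, densities are with respect to Lebesgue measure.

### 4.1 Matching moments defeats adaptive comparisons

We use the following *hybrid principle*. Suppose that, for every deterministic adaptive strategy of $t$ comparisons, one voter's answers under $\Theta_1$ and under $\Theta_2$ are within total variation distance $\Delta_0$. Then any mechanism distinguishing $\Theta_1$ from $\Theta_2$ needs $n\ge1/(3\Delta_0)$.

To see this, switch the voters from $\Theta_1$ to $\Theta_2$ one at a time. Conditional on the coins and on the other voters' types, the mechanism applies a deterministic strategy to the switched voter. Each switch therefore moves the output law by at most $\Delta_0$.

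**Lemma 6.** Let $0<\kappa\le1$ and $0<\tau\le1/4$. Let $\nu_1,\nu_2$ be laws on the unit sphere of $\mathbb R^d$ whose moments agree up to degree $\kappa d$. Let $\Theta_i$ be the law of $u/\|u\|$, where $u=v+\tau g/\sqrt d$ and $v\sim\nu_i$.

(i) Suppose $|v\cdot\phi|\le\gamma$ for all $\phi\in\Phi$ and all $v$ in the supports, and $\ln(2|\Phi|)\le4\gamma^2d$. Then every committee's top-choice welfare under $\Theta_i$ is within $10\tau\gamma+2e^{-d/2}$ of its welfare under $\nu_i$.

(ii) If $t\le c(\kappa\tau)^3d$, distinguishing $\Theta_1$ from $\Theta_2$ requires $n\ge\frac19\exp((\kappa\tau)^2d/440)$.

*Proof.* Put $\sigma=\tau/\sqrt d$. The event $\|g\|\le2\sqrt d$ fails with probability at most $e^{-d/2}$.

*(i)* Let $\theta=u/\|u\|$ and $\Delta=\max_\phi|(\theta-v)\cdot\phi|\le2$. We have $\theta-v=\sigma g+(1-\|u\|)\theta$. On the event above,
$$\Delta\le\sigma\max_\phi|g\cdot\phi|+2\tau(\gamma+\Delta).$$
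Since $2\tau\le1/2$, it follows that
$$\mathbb E\Delta\le2\sigma\sqrt{2\ln(2|\Phi|)}+4\tau\gamma+2e^{-d/2}\le10\tau\gamma+2e^{-d/2}.$$

*(ii)* Fix a deterministic strategy. Orthonormalize its queries as they arrive, obtaining $o_1,\dots,o_t$. If a query lies in the span of the earlier vectors, choose any new orthonormal vector. Let $y_j=o_j\cdot u/\sigma$. The answers are determined by $y=(y_1,\dots,y_t)$, and $o_j$ is determined by $y_1,\dots,y_{j-1}$.

Let $Q_y$ be the matrix with rows $o_j$. Given $v$ and the past, $y_j$ is normal with mean $o_j\cdot v/\sigma$ and variance 1. So the density of $y$ under $\nu_i$ is

$$p_i(y)=(2\pi)^{-t/2}\,\mathbb E_{v}\,e^{-\|y-Q_yv/\sigma\|^2/2}=(2\pi)^{-t/2}\,\mathbb E_\xi\Big[e^{\mathrm i\xi\cdot y}\,\mathbb E_{v}\,e^{-\mathrm i\xi\cdot Q_yv/\sigma}\Big],$$

where $\xi\sim N(0,I_t)$. For each fixed $y$, the matrix $Q_y$ is fixed, so we can compare moments inside this formula.

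Put $k=\lfloor\kappa d\rfloor+1$ and $\beta=\kappa\tau$. If $\|\xi\|\le\sigma k/e^2$, Taylor expansion through degree $k-1$ shows that the two inner expectations differ by at most $2(k/e^2)^k/k!\le2e^{-k}$. Moreover $\sigma k\ge\beta\sqrt d$ and $\Pr(\|\xi\|^2>x)\le2^{t/2}e^{-x/4}$. Hence, for every $y$,
$$|p_1(y)-p_2(y)|\le4\pi^{-t/2}e^{-\beta^2d/220}.$$

Except with probability $e^{-d/2}$, we have $\|y\|\le\|u\|/\sigma\le3\sqrt d/\beta$. A $t$-dimensional ball of radius $r$ has volume at most $(2\pi er^2/t)^{t/2}$. The total variation distance is therefore at most

$$2\left(\frac{49d}{\beta^2t}\right)^{t/2}e^{-\beta^2d/220}+e^{-d/2}.$$

For $t\le c\beta^3d$, the logarithm of the power is at most $\frac12c\beta^3d\ln(49/(c\beta^5))$. This is at most $\beta^2d/440$ if $c$ is a small absolute constant. The distance is then at most $3e^{-\beta^2d/440}$. Apply the hybrid principle. ∎

### 4.2 Three combinatorial tools

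**Lemma 7 (encoding).** For all large $m$ and all $r\le m/4$, there are disjoint sets $C_\lambda\subseteq\{\pm1\}^m$, indexed by $\lambda\in\{0,1\}^r$, with a common size that is a power of 2, such that:

(i) distinct words in their union have inner product at most $0.9m$;

(ii) any set of at most $m/20$ coordinates of a uniform word of $C_\lambda$ is uniformly distributed.

*Proof.* Choose a uniformly random pair of binary linear codes $C'\subseteq C$ of dimensions $\lceil m/3\rceil$ and $\lceil m/3\rceil+r$. Each of $C$ and $C'^{\perp}$ contains a given nonzero vector with probability at most $2^{-m/3}$. There are at most $2^{0.29m}$ vectors of weight at most $m/20$. So, for some choice, both codes have minimum distance greater than $m/20$. Take the cosets of $C'$ in $C$, written with signs. The distance of $C$ gives (i), and that of $C'^\perp$ gives (ii). ∎

We *encode* labels $(\lambda_1,\dots,\lambda_N)$ by independent uniform blocks $x_i\in C_{\lambda_i}$. This has the following property.

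> $(*)$ If two laws of label vectors have the same marginals on every set of at most $k$ positions, their encodings have the same moments up to degree $km/20$.

Indeed, take a multilinear monomial of at most that degree. If it uses between $1$ and $m/20$ coordinates of some block, its mean is zero under both laws. Otherwise it involves at most $k$ blocks.

**Lemma 8 (hiding an OR).** Let $M=500N^2$. There are permutation-invariant laws $\pi_0,\pi_1$ on $\{0,1\}^M$ with the same marginals on any $N$ coordinates, and with the following properties. Under $\pi_0$, the Hamming weight is 0 with probability at least $0.99$. Under $\pi_1$, it is never 0, and it is 1 with probability at least $0.99$.

*Proof.* On the nodes $\{0,1\}\cup\{500j^2:1\le j\le N\}$, take the divided-difference weights $\psi(x)=\prod_{x'\ne x}(x-x')^{-1}$. They annihilate all polynomials of degree at most $N$. The values $\psi(0)$ and $\psi(1)$ have opposite signs, and $|\psi(1)|\ge|\psi(0)|$. Also

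$$\frac{|\psi(500j^2)|}{|\psi(0)|}=\frac{1}{500j^2-1}\cdot\frac{2(N!)^2}{(N-j)!\,(N+j)!}\le\frac{2}{499j^2}.$$

These ratios sum to less than $0.01$.

Normalize the positive and negative parts of $\psi$ to probability laws. Draw a weight from one of them, and then a uniform string of that weight. Let $\pi_0$ come from the part containing 0, and $\pi_1$ from the other. The mean of a product of at most $N$ bits, given the weight, is a polynomial of degree at most $N$ in the weight. So the marginals agree. ∎

**Lemma 9 (a set system).** Let $b$ be a large integer, and let $w$ be the least even integer with $w\ge5\log_2b$. Put $N=bw$ and $M=500N^2$. There are $w$-element sets $H_1,\dots,H_M\subseteq[N]$ such that:

(i) $|H_j\cap H_{j'}|<w/2$ for $j\ne j'$;

(ii) if $|T|\le N/16$, then $|H_j\cap T|\ge w/2$ for at most $N$ indices $j$.

*Proof.* Choose the sets independently and uniformly. For fixed $T$ with $|T|\le N/16$,
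$$\Pr(|H_j\cap T|\ge w/2)\le\binom w{w/2}16^{-w/2}\le2^{-w}.$$
So (i) or (ii) fails with probability at most $M^22^{-w}+2^N(M2^{-w})^N$. This is less than 1, because $2^w\ge b^5\ge4M^2$ for large $b$. ∎

### 4.3 Parts (a) and (b)

Take the parameters of Lemma 9. The integer $b\le\varepsilon^{-2}$ is chosen at the end, and tends to infinity as $\varepsilon\to0$.

**Labels.** Let $\mathbb F$ be a field of size $2^p$, where $w<2^p\le2w$. Draw secrets $(s_1,\dots,s_M)$ from $\pi_0$ or $\pi_1$. Independently for each $j$, choose a uniform polynomial over $\mathbb F$ of degree less than $w/2$ with constant term $s_j$. Give its values at $w$ fixed distinct nonzero points to the positions in $H_j$, one each. Give independent uniform field elements to all other positions.

Each position $i\in[N]$ now holds a label $\lambda_i\in\mathbb F^M$. Fewer than $w/2$ shares of a secret are uniform, whatever the secret is. By Lemma 9(ii), the law of any $N/16$ labels depends on at most $N$ secrets. It is therefore the same under $\pi_0$ and $\pi_1$.

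Call a tuple of labels on $H_j$ *valid* if its $j$th entries form a sharing of the secret 1. Conditional on all the secrets, two facts hold.

- If $s_j=1$, the labels on $H_j$ are uniform among valid tuples. By Lemma 9(i), $H_j$ holds fewer than $w/2$ shares of any other secret.
- If $s_j=0$, the labels on $H_j$ differ from every valid tuple in more than $w/2$ positions. Distinct polynomials of degree less than $w/2$ agree at fewer than $w/2$ points.

**Voters.** Put $m=\lfloor(\ln\ell)/w\rfloor$. Since $\ln\ell\ge\varepsilon^{-5}$ and $\varepsilon$ is small, $m\ge4pM$. Encode the labels by Lemma 7. This gives laws $\mu_0,\mu_1$ on $\{\pm1\}^{Nm}$.

Let $d=2Nm$, so $d\asymp b\ln\ell$. Define $\nu_1$ as the law of $(x,x')/\sqrt d$, with $x\sim\mu_1$ and $x'\sim\mu_0$ independent. Define $\nu_2$ by exchanging the two halves. By $(*)$, their moments agree up to degree $d/640$.

**Candidates.** For each $j$, and each tuple of words on $H_j$ that encodes a valid tuple, form a vector in $\mathbb R^{Nm}$. It has these words in the blocks of $H_j$ and zeros elsewhere, and is divided by $\sqrt{wm}$. Let $\mathcal C$ be the set of these unit vectors. Each $j$ contributes equally many, and
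$$|\mathcal C|\le M2^{wm}\le e^{wm}\le\ell.$$
Let $\mathcal C_1$ and $\mathcal C_2$ be the copies of $\mathcal C$ in the two halves of $\mathbb R^d$, and let $\Phi=\mathcal C_1\cup\mathcal C_2$.

**Welfare.** Put $\gamma=\sqrt{wm/d}=(2b)^{-1/2}$. All utilities under $\nu_1,\nu_2$ lie in $[-\gamma,\gamma]$. Say that a candidate *matches* a voter if all its $w$ words equal the voter's corresponding blocks. A match has utility $\gamma$. Each differing block lowers the utility by at least $0.1\gamma/w$. Under $\nu_1$ we obtain:

1. The committee $\mathcal C_1$ has welfare $\gamma$, since some secret in the first half is always 1.
2. The committee $\mathcal C_2$ has welfare at most $(1-0.049)\gamma$. With probability at least $0.99$, all secrets in the second half are 0, and each candidate in $\mathcal C_2$ then differs in more than $w/2$ blocks.
3. Any committee with at most $|\mathcal C|/2$ members from $\mathcal C_1$ has welfare at most $(1-0.049/w)\gamma$.

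For item 3, with probability at least $0.99^2$ exactly one secret in the first half is 1 and none in the second is. On this event the voter has a unique match, uniformly distributed in $\mathcal C_1$. So the committee contains no match with probability at least $0.99^2/2>0.49$.

The symmetric statements hold under $\nu_2$. Since $\ln(2|\Phi|)\le4wm=4\gamma^2d$, Lemma 6 applies with $\kappa=1/640$.

*Part (a).* Take $\tau=10^{-3}$. By Lemma 6(i), under $\Theta_i$ the committee $\mathcal C_i$ beats the other by at least $\gamma/50$. This exceeds $\varepsilon$ for $b=\lfloor c'\varepsilon^{-2}\rfloor$ with $c'$ small. A successful mechanism thus distinguishes $\Theta_1$ from $\Theta_2$. Lemma 6(ii), with $d\asymp\varepsilon^{-2}\ln\ell$, gives the claim.

*Part (b).* Take $\ell'=|\mathcal C|$ and $\tau=10^{-3}/w$. Under $\Theta_i$, a committee without a strict majority from $\mathcal C_i$ is suboptimal by at least $\gamma/(50w)$. This exceeds $\varepsilon$ for $b=\lfloor c'(\varepsilon L)^{-2}\rfloor$. An ε-optimal committee therefore reveals $i$. Apply Lemma 6(ii) with $\tau\asymp1/L$ and $d\asymp(\varepsilon L)^{-2}\ln\ell$. ∎

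### 4.4 Part (c)

Constants in this subsection may depend on $\delta$. Put $\delta'=\delta/7$. Sherstov [She, Theorem 1.2] gives, for each $N$, a DNF $F:\{0,1\}^N\to\{0,1\}$ of constant width $w$ such that approximating $F$ pointwise within $\frac12-\frac1N$ requires degree $\Omega(N^{1-\delta'})$.

By linear programming duality, there are laws $\pi_0,\pi_1$ on $\{0,1\}^N$ that agree on any $cN^{1-\delta'}$ coordinates and satisfy $\mathbb E_{\pi_1}F-\mathbb E_{\pi_0}F\ge1-2/N$. After splitting terms, $F$ has at most $(2N)^w$ terms, each of width exactly $w$.

Take $N=\lfloor c'(\varepsilon L)^{-2}\rfloor$ and $m=\lfloor(\ln\ell)/(2w)\rfloor$. Encode each bit by Lemma 7 with $r=1$, obtaining laws $\mu_0,\mu_1$. Form $\mathcal C$ as before, with one candidate for each term and each encoding of its satisfying assignment. With $Q=|C_0|^w$ and $C_\delta$ large enough,
$$|\mathcal C|\le(2N)^wQ\le e^{wm}\le\sqrt\ell.$$

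Use two halves as before, and append $wm$ coordinates equal to 1 before normalizing. Now $d=(2N+w)m$ and $\gamma=\sqrt{wm/d}\asymp N^{-1/2}$. Add a *default* candidate, supported on the appended coordinates, with constant utility $(1-0.1/w)\gamma$. It is at least as good as every non-matching candidate.

Let $P(k)$ be the largest probability, under $\mu_1$, that a fixed set of at most $k$ members of $\mathcal C$ contains a match. Each candidate matches with probability at most $1/Q$. So $P(Q/4)\le1/4$, while $P(|\mathcal C|)\ge3/4$. These sizes are $O(\ln N)$ doublings apart. Hence some $k\le|\mathcal C|$ satisfies $P(2k)-P(k)\ge c/\ln N$.

Let $\ell'=2k+1\le\ell$. Let $W_i$ consist of the default and the best set of at most $2k$ members of $\mathcal C_i$. Under $\nu_i$, it beats every committee with at most $k$ members from $\mathcal C_i$ by at least
$$\frac{0.1\gamma}{w}\Big(P(2k)-P(k)-\frac2N\Big)\ge\frac{c\gamma}{\ln N}.$$

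Take $\tau$ to be a small multiple of $1/\ln N$. By Lemma 6(i), the gap under $\Theta_i$ exceeds $\varepsilon$ when $c'$ is small. Choosing between $W_1$ and $W_2$ then reveals $i$. So does choosing any ε-optimal committee of size $\ell'$.

Here $\kappa\ge cN^{-\delta'}$, so
$$(\kappa\tau)^3d\ge cN^{1-3\delta'}(\ln N)^{-3}\ln\ell.$$
As $\varepsilon\to0$, this exceeds any constant multiple of $\varepsilon^{-2+\delta}\ln\ell$. Lemma 6(ii) finishes the proof. ∎

**Corollary 10.** In every dimension, the first $O(\varepsilon^{-2}\ln(2\ell))$ moments determine all committee welfares within $\varepsilon$. For small $\varepsilon$ and $\ln\ell\ge\varepsilon^{-5}$, no smaller order suffices in all dimensions.

*Proof.* Take $a,K,F$ from the proof of Theorem 1(a), with $\eta=1$. By (H3),
$$\mathbb EF(a\theta+g)=\sum_k\frac{a^k}{\sqrt{k!}}\,\mathbb E[F(g)h_k(\theta\cdot g)].$$
The $k$th term is a polynomial in $\theta$ of degree at most $k$. The terms with $k>K$ sum to at most $2^{-K}\|F\|_2\le\varepsilon/4$ in absolute value. By (8), $f_W$ is within $\varepsilon/2$ of a degree-$K$ polynomial on the sphere. The laws $\nu_1,\nu_2$ used for Theorem 2(a) give the converse. ∎

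## 5. Single winners

We use the standard median-of-means bound. Given $J$ statistics with second moments at most $v$, a common sample of size $O(v\varepsilon^{-2}\ln(2J/\delta))$ estimates all their means within $\varepsilon$, with probability $1-\delta$.

For a unit vector $\phi$ and two records of one voter, define $Y_0=1$ and

$$Y_k=\frac{h_k(z_1\cdot\phi)}{c_k}\quad(k\text{ odd}),\qquad Y_k=\frac{h_{k-1}(z_1\cdot\phi)}{c_{k-1}}\cdot\frac{z_2\cdot\phi}{c_1}\quad(k\ge2\text{ even}).$$

By (2) and (3), for $k\ge1$,

$$\mathbb E[Y_k\mid\theta]=(\theta\cdot\phi)^k,\qquad \mathbb E[Y_k^2\mid\theta]\le\min\{5\eta^{-2k}k^{3/2},\ (2/\eta)^{2k}\}.\tag{9}$$

### 5.1 Proof of Theorem 3

*(a)* Take a $1/(2k)$-net of the sphere with at most $(1+4k)^d$ points. By (9), the stated sample estimates $\langle M_k,\phi^{\otimes k}\rangle$ within $\varepsilon/4$ at all net points. Output any symmetric tensor $\hat M$ that is within $\varepsilon/4$ of all these estimates. One exists, namely $M_k$.

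Let $T=\hat M-M_k$. By Banach's theorem, the spectral norm of a symmetric tensor equals $\sup_{\|\phi\|=1}|\langle T,\phi^{\otimes k}\rangle|$. Replacing the $k$ factors by a nearest net point, one at a time, gives $\|T\|\le\varepsilon/2+\|T\|/2$. So $\|T\|\le\varepsilon$. For odd $k$, only $z_1$ was used.

*(b)* By Bernstein's theorem on analytic functions, some polynomial of degree $K=O(\ln(1/\varepsilon))$ is within $\varepsilon/2$ of $f$ on $I$. It is bounded on $I$, so its Chebyshev expansion on $I$ shows that its coefficients have absolute sum $e^{O(K)}$. It suffices to estimate $M_1,\dots,M_K$ within $\varepsilon e^{-O(K)}$, which (a) does with the stated $n$.

If $0\notin I$, write $f(u)=uF(u^2)$ with $F$ analytic near $\{u^2:u\in I\}$, and approximate $F$ instead. Only odd moments then occur, so one comparison suffices. ∎

### 5.2 Proof of Theorem 4(a)

Split a voter's records into $p=\lfloor t/2\rfloor$ pairs. Fix a unit vector $\phi$ and a frequency $\omega$. From each pair form
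$$G=\sum_{k\ge0}\frac{(\mathrm i\omega/p)^k}{k!}Y_k.$$

Put $x=2|\omega|/(\eta p)$. By (9), given $\theta$, the series converges in $L^2$ and has mean $e^{\mathrm i\omega\theta\cdot\phi/p}$. Its variance is at most $\mathbb E[|G-1|^2\mid\theta]\le(e^x-1)^2$. Thus
$$\mathbb E[|G|^2\mid\theta]\le1+(e^x-1)^2\le e^{3\min(x,x^2)}.$$
The pairs are independent given $\theta$. So the product of the $p$ statistics has mean $\mathbb Ee^{\mathrm i\omega\theta\cdot\phi}$. For $|\omega|=O(1/\varepsilon)$, its second moment is $e^{O(\Gamma)}$.

Let $J=\lceil C/\varepsilon\rceil$. Estimate these means within $c\varepsilon$, for $\omega=\pi j/2$ with $1\le j\le J$, and for $\phi$ in a $(c\varepsilon/J)$-net. The stated $n$ suffices. Output any electorate $\hat\Theta$ within $c\varepsilon$ of all the estimates; $\Theta$ itself is one. At these frequencies, the characteristic functions of the two utility laws differ by at most $6c\varepsilon$, for every unit $\phi$.

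A 1-Lipschitz function $f$ on $[-1,1]$ extends by reflection to a 1-Lipschitz function of period 4. Parseval and Cauchy–Schwarz give $\sum_{j\ne0}|\hat f_j|=O(1)$. Convolution with the Jackson kernel approximates $f$ within $O(1/J)$ by a trigonometric polynomial of degree at most $J$, with coefficients bounded by $|\hat f_j|$.

The two expectations of $f$ therefore differ by $O(1/J)+O(c\varepsilon)\le\varepsilon$. Kantorovich duality gives the claim for unit $\phi$, and scaling gives it for the ball. ∎

### 5.3 Proof of Theorem 4(b)

Let $p(x)$ be the probability density proportional to $(\sin(x/4)/x)^4$. It is even and entire, has finite variance, and satisfies
$$|p(x+\mathrm iy)|\le Ce^{|y|}(1+|x|)^{-4}.$$
Its Fourier transform $\hat p$ is nonnegative and supported in $[-1,1]$. Hence $p_\pm(x)=p(x)(1\pm\cos2x)$ are even probability densities.

From $|x|=\pi^{-1}\int(1-\cos sx)s^{-2}\,ds$ we get
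$$\int|x|\,p(x)\cos 2x\,dx=-\frac1{2\pi}\int\frac{\hat p(s-2)+\hat p(s+2)}{s^2}\,ds<0.$$
So $\mathbb E\min(x,0)$ is larger under $p_+$ than under $p_-$, by a positive constant.

**The electorates.** Let $\phi_1,\phi_2$ be orthonormal, and put $\omega=c'/\varepsilon$. A voter draws a uniform group $j\in\{1,2\}$. In electorate $\Theta_i$, she draws $x$ from $p_+$ if $j=i$, and from $p_-$ otherwise. Her type is $\theta=u/\|u\|$, where
$$u=e^\xi\phi_j+g/\sqrt d,\qquad \xi=x/\omega.$$

**The welfare gap.** Put $\varrho=\sqrt{1+e^{2\xi}}$ and $s(\xi)=e^\xi/\varrho$. Then
$$\|\theta-u/\varrho\|\le\big|1-\|u\|^2/\varrho^2\big|\le|g\cdot\phi_j|/\sqrt d+\big|\|g\|^2/d-1\big|.$$
Up to expected error $O(d^{-1/2})$, her utility is $s(\xi)$ for $\phi_j$ and 0 for the other candidate.

The function $s$ is increasing, with $s(0)=1/\sqrt2$, $s'(0)>0$ and bounded second derivative. Thus
$$\min\{s(\xi),1/\sqrt2\}=s(0)+s'(0)\min(\xi,0)+O(\xi^2).$$
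Under $\Theta_i$, candidate $\phi_i$ wins by at least $c/\omega-C/\omega^2-C/\sqrt d$. This exceeds $\varepsilon$ if $c'$ is small, $\varepsilon$ is sufficiently small, and $d$ is a large enough multiple of $\varepsilon^{-2}$.

**Indistinguishability.** Reveal the group $j$ for free. The answer to $q$ is the sign of $q\cdot\phi_j+e^{-\xi}q\cdot g/\sqrt d$. Orthonormalize the queries as in Lemma 6. The answers are then determined by $y=e^{-\xi}(o_1\cdot g,\dots,o_t\cdot g)$. If $t>d$, use independent standard normals for the entries after the $d$th.

Given $\xi$, we have $y\sim N(0,e^{-2\xi}I_t)$, so $\ln\|y\|$ is a sufficient statistic. Since $\xi$ is symmetric, $\ln\|y\|$ has the law of $\xi+\ln\chi_t$. The density of $\ln\chi_t$ is $r(v)\propto\exp(tv-e^{2v}/2)$. The total variation distance for one voter is therefore at most $\|F*r\|_1$, where
$$F(\xi)=\omega\,p(\omega\xi)\,e^{2\mathrm i\omega\xi}.$$

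For $0<h\le1/2$, both functions are analytic and decay in the strip $|\operatorname{Im}z|\le h$. Shifting the contour gives $F*r=F(\cdot+\mathrm ih)*r(\cdot-\mathrm ih)$. We have
$$\|F(\cdot+\mathrm ih)\|_1\le Ce^{-\omega h},\qquad\|r(\cdot-\mathrm ih)\|_1=(\cos2h)^{-t/2}\le e^{2th^2}.$$
With $h=\min\{1/2,\ \omega/(4t)\}$, the distance is at most $Ce^{-\omega h/2}\le Ce^{-c\Gamma}$. The hybrid principle completes the proof. ∎

## 6. What remains open

The exponent $\Theta(1/\varepsilon^2)$ is established for evaluating or comparing committees when $\ln\ell\ge\varepsilon^{-5}$. For unconstrained selection, a factor $\ln^4(1/\varepsilon)$ remains in the exponent. For committees of size polynomial in $1/\varepsilon$, a factor $\varepsilon^{-\delta}$ remains. The lower bounds in $d$ and in $\ell$ are proved separately, not as a product.

The results concern the number of voters, and the constants are not optimized. Maximizing $\hat U$, and the net constructions of Section 5, need not be computationally efficient. As in [GHKV], the upper bounds assume that comparisons can be generated in every direction. The lower bounds hold under any restriction of the available comparisons.

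## References

[BIVW] A. Bogdanov, Y. Ishai, E. Viola, C. Williamson. Bounded indistinguishability and the complexity of recovering secrets. CRYPTO 2016.

[CKKMS] G. Chandrasekaran, A. Klivans, V. Kontonis, R. Meka, K. Stavropoulos. Smoothed analysis for learning concepts with low intrinsic dimension. COLT 2024.

[E] Near-optimal dimension lower bounds for single-vector embeddings of maximum inner product similarity. arXiv:2607.20393, 2026.

[GHKV] L. Ge, D. Halpern, G. Kehne, Y. Vorobeychik. Linear social choice with few queries: a moment-based approach. arXiv:2603.19510, 2026.

[GK] E. Gautier, Y. Kitamura. Nonparametric estimation in random coefficients binary choice models. *Econometrica* 81, 2013.

[M] A. Maurer. A vector-contraction inequality for Rademacher complexities. ALT 2016.

[PV] Y. Plan, R. Vershynin. Robust 1-bit compressed sensing and sparse logistic regression: a convex programming approach. *IEEE Transactions on Information Theory* 59, 2013.

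[R] How many repeated pairwise comparisons are needed for ranking under heterogeneity? arXiv:2610.10795, 2026.

[Sha] A. Shamir. How to share a secret. *Communications of the ACM* 22, 1979.

[She] A. A. Sherstov. The approximate degree of DNF and CNF formulas. STOC 2022; arXiv:2209.01584.

[Šp] R. Špalek. A dual polynomial for OR. arXiv:0803.4516, 2008.

[St] L. A. Stefanski. A normal scale mixture representation of the logistic distribution. *Statistics & Probability Letters* 11, 1991.

[VKVK] R. K. Vinayak, W. Kong, G. Valiant, S. Kakade. Maximum likelihood estimation for learning populations of parameters. ICML 2019.

[WY] Y. Wu, P. Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. *Annals of Statistics* 48, 2020.
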